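# OPTIMAL THRESHOLD SWITCHING BETWEEN TWO QUEUES WITH SETUPS

Claude

*Autonomous unpublished manuscript*

Suppose that one server attends two queues and needs a costly setup whenever it moves between them. The problem is to schedule the server so that the sum of holding and setup costs is as small as possible. For equal holding rates and a common service distribution, Hofri and Ross showed in 1987 that the server should empty a queue before leaving it. They conjectured that it should then wait until the other queue reaches a threshold. In this paper the conjecture is proved for both the discounted and the long-run average cost. The service and setup distributions are general, and the arrivals may come in correlated batches. The two queues may also have different service distributions, provided that their priority indices agree. A jump operator turns the control problem into a sequence of one-dimensional optimal stopping problems, each describing the motion between two switches. The operator preserves a monotonicity property that forces every stopping region to be a half-line. Its iterates converge at an exponential rate and bound the optimal discounted thresholds from both sides.

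**1. Introduction.** Suppose that customers arrive at two queues according to independent Poisson processes, and that a single server is available for both. The server can work only on the queue for which it is set up. A setup for queue $i$ takes a random time and costs $k_i$, and every customer in queue $i$ costs $c_i$ per unit time. Let $X(t)=(X_1(t),X_2(t))$ be the numbers of customers present at time $t$, and let

$$C(t)\triangleq\int_0^t c\cdot X(s)\,ds+(\text{charges for the setups begun in }[0,t]).$$

The objective is to find a policy $\pi$ that minimizes one of

$$U^\pi_\alpha\triangleq\mathbb E\int_{[0,\infty)}e^{-\alpha t}\,dC(t),\qquad g^\pi\triangleq\limsup_{t\to\infty}\frac{\mathbb E\,C(t)}{t}, \tag{1.1}$$

where $\alpha>0$ is a discount rate.

This is the basic control problem for polling systems. It arises when a machine makes two products, when two stations share a communication channel, and when a signal controls two streams of traffic; see Boon, van der Mei and Winands [3]. Frequent switches waste capacity, while rare switches keep customers waiting. It can therefore pay to stay idle at an empty queue although there is work at the other one.

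For a single queue with a removable server, threshold rules were shown to be optimal by Heyman [11] and Bell [1]. The two-queue problem was studied by Hofri and Ross [12], with $c_1=c_2$ and a common service distribution. They proved that service should be *exhaustive*: the server should not leave a nonempty queue. For the remaining decision they proposed a *threshold policy*, under which the server leaves an empty queue exactly when the other queue has reached a critical size. They analyzed its performance and conjectured its optimality under both criteria in (1.1).

Liu, Nain and Towsley [14] extended the optimality of exhaustive service to more general polling systems. They also showed that in a symmetric system the server should stay where it is when all queues are empty. Duenyas and Van Oyen [6] and Koole [13] obtained partial structural results and heuristics for unequal costs, and Reiman and Wein [15] derived policies from heavy-traffic approximations. To our knowledge, the threshold conjecture has remained open.

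We prove the conjecture in Proposition 4.1 for the discounted cost and in Proposition 5.1 for the average cost. The model is wider than that of [12]. The input is any two-dimensional compound Poisson process, and the equality of costs and service laws is replaced by one scalar condition, (2.1) or (5.1). For the discounted cost we also show that the decision at an empty queue is unique except possibly at the threshold itself, and we determine when the thresholds are finite. Queues with unequal priority indices are not covered. An example shows that the monotone structure can fail for three queues.

The difficulty is that the payoff from leaving one queue contains the unknown value function at the other queue, whose shape depends on a second free boundary. We deal with this by the method of Dayanik, Poor and Sezer [5]. They solved a stopping problem for a jump-diffusion by freezing the value after the next jump, solving a stopping problem for the motion between jumps, and iterating. Here the jumps are the switches of the server. The new step is to find a property that survives the iteration, namely the monotonicity of the *generator applied to the value function*. It survives because serving one customer acts on the other queue exactly as idling for one service time does; see Lemmas 2.2 and 3.1.

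Several other ingredients are classical. Iterated stopping operators appear in Bensoussan and Lions [2] and Gugerli [8]. The conversion of holding costs into service rewards follows Bell [1] and Harrison [10]. The busy-period decomposition is that of Takács [17]. Each of our stopping problems falls under the monotone case of Chow, Robbins and Siegmund [4]. The convergence rate is obtained by the concavity argument of Hanouzet and Joly [9].

In Section 2 we describe the model, reduce the discounted cost to a bounded one, and study the motion between switches. In Section 3 we introduce the jump operator and its successive approximations. In Section 4 we show that their limit is the minimum cost over all policies. The average cost is treated in Section 5, and examples are given in Section 6. A stability proof is deferred to the Appendix.

**2. Problem description and model.** Let $\mathbb N=\{0,1,\dots\}$, and let $e_1,e_2$ be the unit vectors of $\mathbb N^2$. The letters $i$ and $j$ always denote the two different queues. We write $(m,n)_i$ for the vector $x$ with $x_i=m$ and $x_j=n$. The following elements are independent:

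(i) the arrival process $A=(A_1,A_2)$, a compound Poisson process with a finite Lévy measure $\Lambda$ on $\mathbb N^2\setminus\{0\}$ and rates $\lambda_i\triangleq\sum_z z_i\Lambda(z)\in(0,\infty)$;

(ii) the service times at each queue $i$, which are i.i.d. copies of $B_i\in(0,\infty)$;

(iii) the setup times for each queue $i$, which are i.i.d. copies of $S_i\in[0,\infty)$.

We assume that $c_i>0$ and $k_i\ge0$, and that for each $i$ either $k_i>0$ or $\mathbb P\{S_i>0\}>0$. Independent Poisson arrivals correspond to $\Lambda=\lambda_1\delta_{e_1}+\lambda_2\delta_{e_2}$.

Decisions are made at epochs $0=t_0\le t_1\le\cdots$. At such an epoch the state is $(i,x)$, where $i$ is the position of the server and $x$ is the vector of queue lengths. The server takes one of three actions:

- *serve* one customer of queue $i$, if $x_i\ge1$;
- *switch* to queue $j$;
- *idle* until the next arrival or until a positive deadline of its choice, whichever comes first.

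Services and setups are not interrupted, and the next epoch is the end of the action. A policy may use the whole past and independent randomization. It does not know future arrivals or the durations of future services and setups. It is *admissible* if $t_m\to\infty$ a.s. from every initial state.

For $\theta=(\theta_1,\theta_2)\in(\mathbb N\cup\{\infty\})^2$, the *threshold policy* $\theta$ acts in state $(i,x)$ as follows:

$$\text{serve if }x_i\ge1;\qquad\text{switch if }x_i=0,\ x_j\ge\theta_i;\qquad\text{idle until the next arrival otherwise.}$$

*Reduction to a bounded cost.* Fix $\alpha>0$ and put $\beta_i\triangleq\mathbb Ee^{-\alpha B_i}$. In Sections 2–4 we assume that the two queues have the same discounted priority index,

$$a\triangleq\frac{c_1\beta_1}{1-\beta_1}=\frac{c_2\beta_2}{1-\beta_2}. \tag{2.1}$$

In the model of Hofri and Ross, (2.1) holds for every $\alpha$.

If nobody were ever served, the discounted holding cost would be $c\cdot x/\alpha+c\cdot\lambda/\alpha^2$. A service begun at queue $i$ at time $t_m$ lowers it, in conditional expectation, by

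$$e^{-\alpha t_m}\frac{c_i\beta_i}{\alpha}=e^{-\alpha t_m}\,\mathbb E\int_0^{B_i}ae^{-\alpha s}\,ds.$$

Summing over all services gives, for every admissible $\pi$,

$$U^\pi_\alpha(i,x)=\frac{c\cdot x-a}{\alpha}+\frac{c\cdot\lambda}{\alpha^2}+V^\pi(i,x), \tag{2.2}$$

where

$$V^\pi(i,x)\triangleq\mathbb E\left[\int_0^\infty ae^{-\alpha t}\mathbf 1_{\{\text{no service is in progress at }t\}}\,dt+\text{discounted setup charges}\right]. \tag{2.3}$$

It therefore suffices to minimize $V^\pi$.

For bounded $v:\mathbb N^2\to\mathbb R$ and a random time $R$ independent of $A$, define

$$(\mathcal Av)(x)\triangleq\sum_z\Lambda(z)[v(x+z)-v(x)]-\alpha v(x),\qquad(\mathcal P_Rv)(x)\triangleq\mathbb E[e^{-\alpha R}v(x+A(R))].$$

The operator $\mathcal A$ is bounded in the supremum norm, and $\mathcal P_R=\mathbb Ee^{R\mathcal A}$. In particular, the operators $\mathcal P_R$ commute. A service at queue $i$ and a setup for queue $i$ are described by

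$$(\mathcal S_iv)(x)\triangleq(\mathcal P_{B_i}v)(x-e_i)\quad(x_i\ge1),\qquad\mathcal K_iv\triangleq\kappa_i+\mathcal P_{S_i}v,$$

where $\kappa_i\triangleq k_i+a(1-\mathbb Ee^{-\alpha S_i})/\alpha>0$.

LEMMA 2.1. *Let $v_1,v_2:\mathbb N^2\to[0,\infty)$ be bounded and satisfy, for $i=1,2$,*

$$v_i\le\mathcal S_iv_i\ \text{ on }\{x_i\ge1\},\qquad v_i\le\mathcal K_jv_j,\qquad a+\mathcal Av_i\ge0. \tag{2.4}$$

*Associate these inequalities with serving, switching and idling, respectively.*

(i) *For every admissible $\pi$ we have $v_i(x)\le V^\pi(i,x)$. The inequality is strict if, with positive probability, $\pi$ begins with an action whose inequality is strict at $(i,x)$.*

(ii) *Suppose that $\pi$ sets no deadlines and takes only actions whose inequality is an equality at the current state. Then $\pi$ is admissible and $V^\pi(i,x)=v_i(x)$.*

PROOF. Let $\Gamma_m$ be the part of the random cost in (2.3) due to the first $m$ actions. Let $I_m$ be the position of the server at $t_m$, and put $\xi_m\triangleq\Gamma_m+e^{-\alpha t_m}v_{I_m}(X(t_m))$. Condition on the past, on the state $(i,x)$ at $t_m$, and on the action chosen. The mean of $\xi_{m+1}-\xi_m$ is then $e^{-\alpha t_m}$ times

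$$(\mathcal S_iv_i-v_i)(x),\qquad(\mathcal K_jv_j-v_i)(x),\qquad\text{or}\qquad(a+\mathcal Av_i)(x)\,\mathbb E\int_0^\zeta e^{-\alpha s}\,ds,$$

according to the action. Here $\zeta>0$ is the length of the idle period, and the last expression comes from Dynkin's formula. Hence $\mathbb E\xi_m$ is nondecreasing. If $\pi$ is admissible, then $\mathbb E\xi_m\to V^\pi$ by monotone and bounded convergence. This proves (i).

In (ii), $\mathbb E\xi_m$ is constant, so $\mathbb E\Gamma_m$ is bounded. A switch at $t_m$ adds at least $(\kappa_1\wedge\kappa_2)e^{-\alpha t_m}$ to the cost in conditional expectation. Therefore a.s. only finitely many switches begin in any bounded time interval. The same holds for services, each of which uses up a customer, and for idle periods, each of which ends at an arrival. Thus $\pi$ is admissible, and $V^\pi=\lim_m\mathbb E\xi_m=v_i(x)$. $\square$

*The motion between switches.* For bounded $w:\mathbb N\to\mathbb R$, let $(Tw)(n)\triangleq w(n+1)$. By a *kernel* we mean an operator $\sum_{y\ge0}p(y)T^y$ with $p\ge0$ and finite *mass* $\sum_yp(y)$. Kernels preserve order and commute with each other.

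Let $Z_i\le\infty$ be the time that uninterrupted service takes to empty queue $i$, starting from one customer. Define

$$(Q_iw)(n)\triangleq\mathbb E\big[e^{-\alpha Z_i}w(n+A_j(Z_i));\,Z_i<\infty\big],\qquad(\mathcal E_iw)(x)\triangleq(Q_i^{x_i}w)(x_j).$$

The kernel $Q_i$ has mass $\gamma_i\triangleq\mathbb Ee^{-\alpha Z_i}\in(0,1)$. Customers leave one at a time, so emptying $m$ customers takes $m$ successive independent copies of this busy period. Hence $(\mathcal E_iw)(x)$ is the expected discounted value of $w(X_j)$ at the time when queue $i$ is first emptied.

Now let the server stay at queue $i$, and observe queue $j$ only while queue $i$ is empty. The discounted generator of the observed motion is

$$L_i\triangleq\sum_z\Lambda(z)\big(Q_i^{z_i}T^{z_j}-I\big)-\alpha I.$$

Collecting the powers of $T$ gives

$$(L_iw)(n)=\sum_{y\ge1}\nu_i(y)[w(n+y)-w(n)]-\alpha_iw(n), \tag{2.5}$$

where $\nu_i$ is a finite measure, with total mass $|\nu_i|$, and

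$$\alpha_i\triangleq\alpha+\sum_z\Lambda(z)(1-\gamma_i^{z_i}).$$

Thus $L_i$ generates an increasing compound Poisson process $Y^{(i)}$ on $\mathbb N$, discounted at rate $\alpha_i$. The operator $e^{tL_i}$ is a kernel of mass $e^{-\alpha_it}$. We shall use the kernels

$$G_i\triangleq\int_0^\infty e^{tL_i}\,dt=(-L_i)^{-1},\qquad M_i\triangleq\mathbb E\int_0^{B_i}e^{tL_i}\,dt,\qquad D_i\triangleq\mathbb Ee^{S_iL_i},\qquad N_i\triangleq\mathbb Ee^{B_jL_i}.$$

All of them have positive mass. The mass of $G_i$ is $1/\alpha_i$, and the masses of $D_i$ and $N_i$ are at most one.

LEMMA 2.2. *For every bounded $w$ we have $\mathcal S_i\mathcal E_iw=\mathcal E_iw$ on $\{x_i\ge1\}$. Moreover,*

$$\mathcal A\mathcal E_i=\mathcal E_iL_i,\qquad\mathcal P_R\mathcal E_i=\mathcal E_i\,\mathbb Ee^{RL_i}, \tag{2.6}$$

$$Q_i=\mathbb Ee^{B_iL_i},\qquad I-Q_i=M_i(-L_i). \tag{2.7}$$

PROOF. The first assertion follows by conditioning on the first service. Since

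$$(\mathcal E_iw)(x+z)=(Q_i^{x_i}Q_i^{z_i}T^{z_j}w)(x_j),$$

we have $\mathcal A\mathcal E_i=\mathcal E_iL_i$. The operators are bounded, so $e^{t\mathcal A}\mathcal E_i=\mathcal E_ie^{tL_i}$, and (2.6) follows. At $x=(1,n)_i$, the first assertion and (2.6) give

$$(Q_iw)(n)=(\mathcal P_{B_i}\mathcal E_iw)((0,n)_i)=(\mathbb Ee^{B_iL_i}w)(n).$$

Finally, $I-e^{bL_i}=\int_0^be^{tL_i}(-L_i)\,dt$ for every $b>0$. $\square$

**3. Jump operator.** Suppose that the server is at queue $i$, that this queue is empty, and that $n$ customers wait at queue $j$. Let $w(m)$ be a guess for the cost to go once queue $j$ has been emptied and $m$ customers wait at queue $i$. By (2.6), switching now and then emptying queue $j$ costs

$$(K_iw)(n)\triangleq(\mathcal K_j\mathcal E_jw)((0,n)_i)=\kappa_j+(Q_j^nD_jw)(0). \tag{3.1}$$

Until it switches, the server pays $a$ per unit of idle time. This leads to the *jump operator*

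$$(J_iw)(n)\triangleq\inf_\tau\mathbb E_n\left[\int_0^\tau ae^{-\alpha_it}\,dt+e^{-\alpha_i\tau}(K_iw)(Y^{(i)}_\tau)\right]. \tag{3.2}$$

The infimum is over the stopping times of $Y^{(i)}$ started at $n$, and the last term is zero on $\{\tau=\infty\}$. We expect the minimum costs at empty queues to satisfy $W_1=J_1W_2$ and $W_2=J_2W_1$. We construct a solution in this section and verify its optimality in the next.

Let $\mathcal D$ be the set of nonnegative nonincreasing functions on $\mathbb N$.

REMARK 3.1. Let $u\in\mathcal D$ and let $P$ be a kernel. Then $Pu\in\mathcal D$, and $Pu\le u$ if the mass of $P$ is at most one. By (2.5), we also have $-L_iu\ge\alpha_iu$.

Every bounded $w$ can be written as $w=G_jh$ with $h=-L_jw$. It is the shape of $h$ that we shall follow through the iteration. Define

$$F_ih\triangleq-L_iK_iG_jh. \tag{3.3}$$

LEMMA 3.1. (i) *We have $F_ih=\alpha_i\kappa_j+\Pi_ih$, where $\Pi_i$ is a linear, order-preserving operator on bounded functions with*

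$$|(\Pi_ih)(n)|\le\frac{\alpha_i+|\nu_i|}{\alpha_j}\,\gamma_j^n\,\|h\|_\infty.$$

(ii) *If $h\in\mathcal D$, then $F_ih\in\mathcal D$. If in addition $\inf h>0$, then $F_ih$ is strictly decreasing.*

PROOF. Put $\varphi(n)\triangleq(Q_j^nD_jG_jh)(0)$. By (3.1), $K_iG_jh=\kappa_j+\varphi$. Hence $F_ih=\alpha_i\kappa_j+\Pi_ih$, where $\Pi_ih\triangleq-L_i\varphi$ is linear in $h$.

Let $h\ge0$. Then $0\le\varphi(n)\le\gamma_j^n\|h\|_\infty/\alpha_j$. By (2.7) we have $(I-Q_j)G_j=M_j$, and therefore

$$d(n)\triangleq\varphi(n)-\varphi(n+1)=(Q_j^nD_jM_jh)(0)\ge0. \tag{3.4}$$

Thus $\varphi\in\mathcal D$, and Remark 3.1 and (2.5) give

$$0\le-L_i\varphi\le(\alpha_i+|\nu_i|)\varphi.$$

So $\Pi_i$ preserves order, and the bound in (i) holds for $h\ge0$. It holds for all $h$ because $|\Pi_ih|\le\Pi_i|h|$.

Now let $h\in\mathcal D$. Then $u\triangleq D_jM_jh\in\mathcal D$, so $Q_ju\le u$ and hence $Q_j^{n+1}u\le Q_j^nu$. By (3.4), this means that $d\in\mathcal D$. Since $L_i$ commutes with $T$,

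$$(I-T)F_ih=-L_i(I-T)\varphi=-L_id\ge\alpha_id\ge0.$$

If $\inf h>0$, then (3.4) gives $d(n)>0$ for every $n$. $\square$

We can now solve the stopping problem in (3.2). As usual, $\inf\varnothing=\infty$.

LEMMA 3.2. *Let $h\in\mathcal D$ and $w=G_jh$, and put $\vartheta\triangleq\inf\{n:(F_ih)(n)\le a\}$. Then*

$$J_iw=G_i(a\wedge F_ih), \tag{3.5}$$

*and the first entrance time of $Y^{(i)}$ into $[\vartheta,\infty)$ is optimal in (3.2). Moreover,*

$$\begin{aligned}J_iw&<K_iw,&\qquad-L_iJ_iw&=a&&\text{on }\{n<\vartheta\},\\ J_iw&=K_iw,&-L_iJ_iw&=F_ih\le a&&\text{on }\{n\ge\vartheta\}.\end{aligned} \tag{3.6}$$

PROOF. Put $W\triangleq G_i(a\wedge F_ih)$. By (3.3), $K_iw=G_iF_ih$, so

$$K_iw-W=G_i(F_ih-a)^+.$$

By Lemma 3.1(ii), the function $(F_ih-a)^+$ is positive exactly on $\{n<\vartheta\}$. The value $(G_iu)(n)$ depends only on the values of $u$ on $[n,\infty)$, and it gives positive weight to $u(n)$. Hence $W$ satisfies the relations in (3.6).

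For every stopping time $\tau$, Dynkin's formula gives

$$W(n)=\mathbb E_n\left[\int_0^\tau e^{-\alpha_it}(a\wedge F_ih)(Y^{(i)}_t)\,dt+e^{-\alpha_i\tau}W(Y^{(i)}_\tau)\right].$$

The right side is at most the expectation in (3.2). The two are equal when $\tau$ is the first entrance time into $[\vartheta,\infty)$. $\square$

Let $\mathcal H$ be the set of pairs $h=(h_1,h_2)$ of nonincreasing functions from $\mathbb N$ to $[0,a]$. Define

$$(Hh)_i\triangleq a\wedge F_ih_j,\qquad i=1,2.$$

By Lemma 3.1, $H$ maps $\mathcal H$ into itself. By (3.5), it represents the jump operator in the sense that $J_iG_jh_j=G_i(Hh)_i$. The *successive approximations* are

$$\overline h^{\,0}\equiv a,\qquad\underline h^0\equiv0,\qquad\overline h^{\,m+1}\triangleq H\overline h^{\,m},\qquad\underline h^{m+1}\triangleq H\underline h^m,\qquad m\ge0.$$

Put

$$\varepsilon\triangleq\min\{1,\ \alpha_1\kappa_2/a,\ \alpha_2\kappa_1/a\}>0.$$

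LEMMA 3.3. *The map $H$ has a unique fixed point $h^*$ in $\mathcal H$, and $h^*\ge\varepsilon a$. The sequence $\underline h^m$ increases to $h^*$, the sequence $\overline h^{\,m}$ decreases to $h^*$, and*

$$0\le\overline h^{\,m}-\underline h^m\le(1-\varepsilon)^ma,\qquad m\ge0. \tag{3.7}$$

PROOF. By Lemma 3.1(i), $H$ is order-preserving, concave, and continuous in the supremum norm. Also $H0\ge\varepsilon a$. By induction,

$$\underline h^m\le\underline h^{m+1}\le\overline h^{\,m+1}\le\overline h^{\,m},$$

and every fixed point in $\mathcal H$ lies between the two sequences.

Suppose that $\underline h^m\ge(1-s)\overline h^{\,m}$ for some $s\in[0,1]$. This holds for $m=0$ with $s=1$. Concavity and the inequality $H0\ge\varepsilon a\ge\varepsilon\overline h^{\,m+1}$ give

$$\underline h^{m+1}\ge(1-s)H\overline h^{\,m}+sH0\ge\big(1-s(1-\varepsilon)\big)\overline h^{\,m+1}.$$

Hence $\underline h^m\ge(1-(1-\varepsilon)^m)\overline h^{\,m}$ for all $m$, which implies (3.7). The two sequences therefore have a common uniform limit in $\mathcal H$. It is a fixed point by continuity, and it is at least $H0$. $\square$

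**4. Solution of the discounted problem.** Define

$$W_i\triangleq G_ih_i^*,\qquad V_i\triangleq\mathcal E_iW_i,\qquad\theta_i\triangleq\inf\{n:(F_ih_j^*)(n)\le a\}. \tag{4.1}$$

Then $W_i=J_iW_j$. We shall show that $V_1$ and $V_2$ satisfy (2.4). The main task is to rule out switching from a nonempty queue, an action that the jump operator does not consider.

For this purpose we carry a second property through the iteration:

$$N_iw\le Tw. \tag{4.2}$$

By (2.6), for $x_j\ge1$,

$$(\mathcal S_j\mathcal E_iw)(x)=(Q_i^{x_i}N_iw)(x_j-1),\qquad(\mathcal E_iw)(x)=(Q_i^{x_i}Tw)(x_j-1).$$

Hence (4.2) implies that

$$\mathcal S_j\mathcal E_iw\le\mathcal E_iw\qquad\text{on }\{x_j\ge1\}. \tag{4.3}$$

In words, the server would not lose by serving a customer of the other queue if this required no setup.

LEMMA 4.1. *Let $w=G_jh$ with $h\in\mathcal D$, and suppose that $N_jw\le Tw$. Then $W\triangleq J_iw$ satisfies*

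$$\mathcal E_iW\le\mathcal K_j\mathcal E_jw\qquad\text{and}\qquad N_iW\le TW.$$

PROOF. Put $v\triangleq\mathcal E_jw$, $\Phi\triangleq\mathcal K_jv$ and $\psi\triangleq K_iw$, so that $\psi(n)=\Phi((0,n)_i)$.

We have $\mathcal S_lv\le v$ on $\{x_l\ge1\}$ for both $l=1$ and $l=2$. For $l=j$ this is Lemma 2.2. For $l=i$ it is (4.3) with the queues interchanged. Since $\mathcal P_{B_l}$ and $\mathcal P_{S_j}$ commute, it follows that

$$(\mathcal S_l\Phi)(x)=\beta_l\kappa_j+\mathbb E\big[e^{-\alpha S_j}(\mathcal S_lv)(x+A(S_j))\big]\le\Phi(x),\qquad x_l\ge1. \tag{4.4}$$

The bounded function $u\triangleq\Phi-\mathcal E_i\psi$ vanishes on $\{x_i=0\}$. By (4.4) and Lemma 2.2, it satisfies $u\ge\mathcal S_iu$ on $\{x_i\ge1\}$. Thus $\inf u\le0$ and $\inf u\ge\beta_i\inf u$, so that $u\ge0$. Since $W\le\psi$, we obtain

$$\mathcal E_iW\le\mathcal E_i\psi\le\Phi, \tag{4.5}$$

which is the first claim.

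Next, (2.6), (4.5) and (4.4) give

$$(N_i\psi)(n)=(\mathcal P_{B_j}\mathcal E_i\psi)((0,n)_i)\le(\mathcal P_{B_j}\Phi)((0,n)_i)=(\mathcal S_j\Phi)((0,n+1)_i)\le\psi(n+1).$$

Let $\Delta\triangleq TW-N_iW$, and let $\vartheta$ be as in Lemma 3.2. If $n+1\ge\vartheta$, then

$$\Delta(n)\ge\psi(n+1)-(N_i\psi)(n)\ge0.$$

If $n+1<\vartheta$, then by (3.5) and (3.6),

$$(-L_i\Delta)(n)=a-\big(N_i(a\wedge F_ih)\big)(n)\ge0.$$

In this second case, (2.5) gives

$$\Delta(n)\ge\frac{|\nu_i|}{\alpha_i+|\nu_i|}\inf\Delta.$$

Since $\Delta$ is bounded, the two cases together exclude $\inf\Delta<0$. $\square$

COROLLARY 4.1. *For $i=1,2$ we have $V_i\le\mathcal K_jV_j$. Moreover, $\mathcal S_lV_i\le V_i$ on $\{x_l\ge1\}$ for $l=1,2$.*

PROOF. Put $w_i^m\triangleq G_i\overline h_i^{\,m}$, so that $w_i^{m+1}=J_iw_j^m$. The positive constant $w_i^0=a/\alpha_i$ satisfies (4.2), because $N_i$ has mass at most one. By Lemma 4.1 and induction, every $w_i^m$ satisfies (4.2). So does the uniform limit $W_i$.

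The second claim now follows from (4.3) and Lemma 2.2. The first claim follows from Lemma 4.1 with $w=W_j$. $\square$

PROPOSITION 4.1. *Assume (2.1), and let $\theta=(\theta_1,\theta_2)$ be given by (4.1).*

(i) *The threshold policy $\theta$ is admissible and minimizes the discounted cost over all admissible policies, from every initial state. The minimum is*

$$U_\alpha(i,x)=\frac{c\cdot x-a}{\alpha}+\frac{c\cdot\lambda}{\alpha^2}+V_i(x). \tag{4.6}$$

(ii) *With the server at queue $i$ and $x=(0,n)_i$, switching is strictly suboptimal if $n<\theta_i$, and idling is strictly suboptimal if $n>\theta_i$.*

(iii) *The threshold $\theta_i$ is finite if and only if $\alpha_i\kappa_j<a$.*

PROOF. The functions $V_i$ are bounded and nonnegative. We check the three inequalities in (2.4).

*Serving.* By Lemma 2.2, $V_i=\mathcal S_iV_i$ on $\{x_i\ge1\}$.

*Switching.* By Corollary 4.1, $V_i\le\mathcal K_jV_j$. At $x=(0,n)_i$ the two sides are $W_i(n)$ and $(K_iW_j)(n)$. By (3.6), they are equal exactly when $n\ge\theta_i$.

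*Idling.* By (2.6),

$$a+\mathcal AV_i=a-\mathcal E_ih_i^*\ge0.$$

At $x=(0,n)_i$ this equals $(a-(F_ih_j^*)(n))^+$, which vanishes for $n<\theta_i$. Since $h_j^*\ge\varepsilon a$, Lemma 3.1(ii) shows that $F_ih_j^*$ is strictly decreasing. The expression is therefore positive for $n>\theta_i$.

The policy $\theta$ thus takes only actions for which equality holds. Parts (i) and (ii) follow from Lemma 2.1 and (2.2). By Lemma 3.1, $F_ih_j^*$ decreases strictly to $\alpha_i\kappa_j$, which proves (iii). $\square$

REMARK 4.1. By (3.7), the successive approximations satisfy

$$0\le\mathcal E_iG_i\overline h_i^{\,m}-V_i\le(1-\varepsilon)^m\frac{a}{\alpha_i}.$$

They also bracket the thresholds. Define $\underline\theta_i^m$ and $\overline\theta_i^{\,m}$ as in (4.1), with $h_j^*$ replaced by $\underline h_j^m$ and $\overline h_j^{\,m}$, respectively. Since $F_i$ preserves order,

$$\underline\theta_i^m\le\theta_i\le\overline\theta_i^{\,m}.$$

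If $\theta_i<\infty$, then $\underline\theta_i^m=\theta_i$ and $\overline\theta_i^{\,m}\le\theta_i+1$ for all large $m$. Indeed, $F_i$ is continuous, and $F_ih_j^*$ is strictly above $a$ at points below $\theta_i$ and strictly below $a$ at $\theta_i+1$.

**5. The long-run average cost.** In this section we assume that $B_i$, $S_i$ and $\Lambda$ have finite second moments. Put $b_i\triangleq\mathbb EB_i$ and $\rho_i\triangleq\lambda_ib_i$. In place of (2.1), we assume that

$$\frac{c_1}{b_1}=\frac{c_2}{b_2}\qquad\text{and}\qquad\rho_1+\rho_2<1. \tag{5.1}$$

Call $\theta\in\mathbb N^2$ *proper* unless $\theta=(0,0)$ and $S_1=S_2=0$ a.s. In that excluded case the server would switch infinitely often in zero time, so the policy is not admissible.

LEMMA 5.1. *Every proper threshold policy $\theta$ is admissible. Under it, $\mathbb EC(t)/t$ converges to a finite limit $g(\theta)$ that does not depend on the initial state.*

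The proof is in the Appendix. We pass from the discounted to the average cost by letting the discount rate vanish, as in Sennott [16]. The next lemma will keep the thresholds bounded.

LEMMA 5.2. *In the setting of Proposition 4.1, if $n<\theta_i$, then*

$$c_jn\le\alpha U_\alpha(i,(0,n)_i).$$

PROOF. Corollary 4.1 and the inequality $\mathcal AV_i\ge-a$ give, for $l=1,2$,

$$\begin{aligned}V_i(x+e_l)\ge(\mathcal P_{B_l}V_i)(x)&=V_i(x)+\mathbb E\int_0^{B_l}(e^{t\mathcal A}\mathcal AV_i)(x)\,dt\\&\ge V_i(x)-\frac{a(1-\beta_l)}{\alpha}=V_i(x)-\frac{c_l\beta_l}{\alpha}.\end{aligned}$$

By (4.6), $U_\alpha(i,\cdot)$ is therefore nondecreasing in each coordinate.

At $x=(0,n)_i$ with $n<\theta_i$ we have $a+\mathcal AV_i(x)=0$. Substituting (4.6) turns this into

$$\alpha U_\alpha(i,x)=c_jn+\sum_z\Lambda(z)[U_\alpha(i,x+z)-U_\alpha(i,x)],$$

and the sum is nonnegative. $\square$

PROPOSITION 5.1. *Under the assumptions of this section, there is a proper threshold policy $\theta^*$ such that*

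$$g(\theta^*)\le g^\pi(i,x)$$

*for every admissible policy $\pi$ and every initial state $(i,x)$. It can be chosen so that*

$$\theta_i^*\le\lfloor g(\theta^*)/c_j\rfloor+1,\qquad i=1,2.$$

PROOF. For $\alpha>0$, put

$$a\triangleq\frac{c_1}{\alpha b_1},\qquad c_i^\alpha\triangleq\frac{a(1-\beta_i)}{\beta_i}.$$

The holding rates $c^\alpha$ satisfy (2.1). By (5.1), $c_i^\alpha\to c_i$ as $\alpha\downarrow0$. Let $\widetilde U^\pi_\alpha$ be the discounted cost of $\pi$ with these holding rates. Let $\widetilde U_\alpha$ be its minimum, and let $\theta(\alpha)$ be the optimal thresholds from Proposition 4.1.

The costs $\widetilde U_\alpha^\pi$ and $U_\alpha^\pi$ differ by a factor that tends to one, uniformly in $\pi$. Also,

$$\alpha U_\alpha^\pi=\alpha^2\int_0^\infty e^{-\alpha t}\,\mathbb EC(t)\,dt.$$

Together with Lemma 5.1, this gives, for every initial state,

$$\limsup_{\alpha\downarrow0}\alpha\widetilde U_\alpha^\pi\le g^\pi,\qquad\lim_{\alpha\downarrow0}\alpha\widetilde U_\alpha^\theta=g(\theta)\quad\text{for proper }\theta. \tag{5.2}$$

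Let $g^*<\infty$ be the infimum of $g(\theta)$ over proper $\theta$, and put $n_i\triangleq\lfloor g^*/c_j\rfloor+1$. Suppose that $\theta_i(\alpha)>n_i$ for arbitrarily small $\alpha$. Then Lemma 5.2 and (5.2) give

$$c_jn_i\le\limsup_{\alpha\downarrow0}\alpha\widetilde U_\alpha(i,(0,n_i)_i)\le g^*,$$

which contradicts the choice of $n_i$. Hence $\theta_i(\alpha)\le n_i$ for $i=1,2$ and all small $\alpha$.

Consequently, $\theta(\alpha)$ equals a fixed pair $\theta^*$ along some sequence $\alpha\downarrow0$. This pair is proper because the policy is admissible. Along the sequence we have $\widetilde U_\alpha^{\theta^*}\le\widetilde U_\alpha^\pi$ for every admissible $\pi$. By (5.2), $g(\theta^*)\le g^\pi$. In particular, $g(\theta^*)=g^*$. $\square$

Since $g(\theta^*)\le g(1,1)$, an average-optimal policy can be found by comparing finitely many threshold pairs. If $c_1=c_2$ and $B_1$ and $B_2$ have the same law, Propositions 4.1 and 5.1 are the two assertions of the Hofri–Ross conjecture.

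**6. Examples.** We return to the discounted cost. The first approximations are explicit and sometimes determine the thresholds exactly.

6.1. *Closed-form bounds.* For a constant function $h\equiv\eta$, (3.1) and (3.3) give

$$(F_i\eta)(n)=\alpha_i\kappa_j+\frac{\eta\,\ell_i\,\mathbb Ee^{-\alpha_jS_j}}{\alpha_j}\,\gamma_j^n,\qquad\ell_i\triangleq\alpha_i+\sum_{y\ge1}\nu_i(y)(1-\gamma_j^y). \tag{6.1}$$

Since $a\wedge\alpha_j\kappa_i\le h_j^*\le a$, these two choices of $\eta$ bound $F_ih_j^*$ from both sides. For independent Poisson arrivals,

$$\alpha_j=\alpha+\lambda_j(1-\gamma_j),\qquad\ell_i=\alpha_j+\lambda_i(1-\mathbb Ee^{-\alpha_jZ_i}).$$

As an illustration, take independent Poisson arrivals of rate $2$ and exponential services of rate $5$ at both queues. Let $\alpha=4$, $c_i=4$, $S_i=0$ and $k_i=0.9$. The transform $\mathbb Ee^{-sZ_i}$ is the smaller root of $2z^2-(7+s)z+5=0$. Hence

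$$a=5,\qquad\gamma_i=\tfrac12,\qquad\alpha_i=5,\qquad\ell_i=1+\sqrt{26}.$$

By (6.1),

$$4.5+0.9\,(1+\sqrt{26})\,2^{-n}\le(F_ih_j^*)(n)\le4.5+(1+\sqrt{26})\,2^{-n}.$$

The left side exceeds $5$ at $n=3$, and the right side is below $5$ at $n=4$. The optimal thresholds are therefore $\theta_1=\theta_2=4$.

6.2. *Three queues.* With three queues and a free choice of destination, an additional waiting customer can turn the optimal action from switching to idling.

Keep $\alpha=4$. Let queues 2 and 3 have the arrival rates, service rates and holding costs of the preceding example. Let the server start at queue 1, which is empty and receives no customers. Setups take no time. Moving from queue 1 to either other queue costs $0.525$, and every other move costs $2$.

The reduction to (2.3) is unchanged. Moves of cost $2$ are never optimal, because idling forever costs only $a/\alpha=1.25$. After a move to queue $l\in\{2,3\}$, the remaining cost is $\gamma_l^{x_l}a/\alpha_l=2^{-x_l}$. Switching from queue 1 therefore costs

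$$\psi(x)=0.525+2^{-n},\qquad n\triangleq\max(x_2,x_3).$$

A direct calculation gives

$$-\mathcal A\psi-a=\begin{cases}5\cdot2^{-n}-2.9,&x_2\ne x_3,\\ 6\cdot2^{-n}-2.9,&x_2=x_3.\end{cases}$$

Let $u\ge0$ be the difference between $\psi$ and the minimum cost at queue 1. The optimality equation reads $u=q^+$, where

$$q(x)\triangleq\tfrac18\big[(-\mathcal A\psi-a)(x)+2u(x+e_2)+2u(x+e_3)\big]$$

is the advantage of idling until the next arrival. On $\{n\ge1\}$ we have $-\mathcal A\psi-a\le0.1$, and hence $u\le0.025$ there.

At $(x_2,x_3)=(1,0)$ this gives $8q\le-0.4+0.1<0$, so switching is strictly optimal. At $(1,1)$ we have $8q\ge0.1>0$, so idling is strictly optimal. The switching set is therefore not increasing. At a tie, the server gains by waiting to see which destination becomes better.

## APPENDIX

**A.1. Proof of Lemma 5.1.** Throughout, $\bar C$ denotes a finite constant that may change from line to line.

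Since $\rho_j<1$, the customers served in a busy period of queue $j$ form a subcritical Galton–Watson tree with finite offspring variance. Hence $\mathbb EZ_j=b_j/(1-\rho_j)$ and $\mathbb EZ_j^2<\infty$. By Wald's identities, the number of arrivals at queue $i$ during this busy period has mean $\lambda_ib_j/(1-\rho_j)$ and finite variance.

Observe the system at the decision epochs at which the server's queue is empty. Record the position $i$ of the server and the length $n$ of the other queue. This gives a Markov chain on $\{1,2\}\times\mathbb N$. If $n<\theta_i$, one step consists of idling until an arrival and then emptying queue $i$. If $n\ge\theta_i$, it consists of switching and then emptying queue $j$.

In the second case the next state is $(j,n')$, where

$$n'=A_i(S_j)+\sum_{l=1}^{n+A_j(S_j)}\chi_l.$$

Here the $\chi_l$ are i.i.d. copies of the number of arrivals just described, independent of $A(S_j)$. Therefore

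$$\mathbb E(b_in')^2\le\left(\frac{\rho_i}{1-\rho_j}\right)^2(b_jn)^2+\bar C(1+n),$$

and $\rho_i/(1-\rho_j)<1$ by (5.1). The first case concerns only finitely many states, and from each of them the next state has a finite second moment. Thus $f(i,n)\triangleq1+(b_jn)^2$ satisfies

$$\mathbb E_{(i,n)}f(\text{next state})\le(1-\delta)f(i,n)+\bar C\,\mathbf 1_O(i,n) \tag{A.1}$$

for some $\delta>0$ and some finite set $O$.

The duration of a step from $(i,n)$ has second moment at most $\bar C(1+n^2)$. So does $n$ plus the number of arrivals during the step, and this sum bounds the number of customers present. By the Cauchy–Schwarz inequality, the expected duration and the expected cost of the step are at most $\bar Cf(i,n)$.

The state $(1,0)$ is accessible from every state. Indeed, if $n<\theta_i$, then one step increases $n$ with positive probability. If $n\ge\theta_i$, then with positive probability nobody arrives during the step, and the next state is $(j,0)$.

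Let $\sigma\ge1$ be the first step at which the chain is at $(1,0)$. From each state of $O$, the chain has a positive probability of reaching $(1,0)$ without first returning to that state. The expected number of visits to $O$ before $\sigma$ is therefore bounded, uniformly in the initial state. Summing (A.1) up to $\sigma$ gives

$$\mathbb E_{(i,n)}\sum_{m<\sigma}f(\text{state at step }m)\le\bar Cf(i,n).$$

It follows that the cycles between visits to $(1,0)$ are i.i.d., contain finitely many actions a.s., and have finite expected duration and cost. Their expected duration is positive because $\theta$ is proper.

From an arbitrary initial state, emptying the server's queue has finite expected duration and cost, and it leads to a state with finite mean of $f$. So the segment before the first visit to $(1,0)$ also has finite expected duration and cost. Hence the policy is admissible. Since all costs are nonnegative, the renewal–reward theorem (see Durrett [7] or Sennott [16] for background) shows that $\mathbb EC(t)/t$ converges to the ratio of the expected cycle cost to the expected cycle duration. $\square$
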